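\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hb}{\mathcal{H}_{\mathrm{b}}}
\newcommand{\Kb}{\mathcal{K}_{\mathrm{b}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}

\title[Invariant operators and defect indices]{Invariant operators for contractions with arbitrary defect indices}
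\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a completely nonunitary contraction on a separable Hilbert space, with minimal unitary dilation $U$. We prove that every $A$-invariant operator is the compression of a closed linear transformation commuting with $U$. Bercovici and Timotin obtained this for defect indices equal to $1$, and Khan and Timotin for contractions of class $C_{00}$ with finite defect indices. The converse holds if and only if one defect index is finite or $A$ decreases the norm of every nonzero vector. Square integrable symbols exist when one defect index is finite, and may fail to exist otherwise. We also characterize the $A$-invariant operators, for every $A$, by a factorization through two transformations commuting with $U$. This factorization has optimal norm control, and it sharpens a theorem of Baranov, Bessonov, and Kapustin on truncated Toeplitz operators.
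\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a completely nonunitary contraction on a separable Hilbert space $\cH$, and let $U\in\cB(\cK)$ be its minimal unitary dilation. Since $A$ and $U$ agree on the vectors whose norm is preserved by $A$, the compression $T$ to $\cH$ of an operator in $\{U\}'$ satisfies
\[
\langle TAx,Ax\rangle=\langle Tx,x\rangle\quad\text{whenever }\|Ax\|=\|x\|.
\]
Bounded operators with this property are called \emph{$A$-invariant} in \cite{BT}, and one would like to know whether all of them come from the commutant of $U$. When $A$ is the compression of the shift to $H^2\ominus\theta H^2$, with $\theta$ inner, Sarason \cite{Sar} showed that they are the truncated Toeplitz operators, that is, the bounded compressions of multiplications by functions in $L^2$. Unbounded multiplications cannot be avoided \cite{BCFMT}. In fact, bounded symbols suffice exactly when $\theta$ is one-component, by \cite{BBK} and the recent papers \cite{Looi,Ma}. Sarason's theorem has been extended in two directions. Bercovici and Timotin \cite[Theorem 3.3]{BT} proved it for every $A$ with both defect indices equal to $1$. Khan and Timotin \cite{KT} proved it for $A$ of class $C_{00}$ with finite (hence equal) defect indices, and pointed out that infinite indices raise problems of convergence.

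In this paper we make no assumption on the defect indices $d$ and $d_*$ of $A$. We show that every $A$-invariant operator is the compression of a closed linear transformation commuting with $U$, and we determine all such compressions. If $\min\{d,d_*\}<\infty$, they are exactly the $A$-invariant operators, and they have square integrable symbols. If $d=d_*=\infty$, square integrable symbols need not exist, even in the class $C_{00}$, and yet \emph{every} bounded operator on $\cH$ is such a compression. Thus the characterization given in \cite{BT} is valid if and only if $\min\{d,d_*\}<\infty$ or $\|Ax\|<\|x\|$ for all $x\ne0$.

This calls for a description of invariance that is valid for all $A$, and we provide one. An operator $T$ is $A$-invariant if and only if
\[
\langle Tx,y\rangle=\langle Yx,Zy\rangle,\quad x,y\in\cH,
\]
where $Y$ and $Z$ are linear transformations in $\cK$ that commute with $U$ and are defined and bounded on the whole of $\cH$. The infimum of $\|Y|\cH\|\,\|Z|\cH\|$ is $\|T\|$. This adds something even in Sarason's setting. There, Baranov, Bessonov, and Kapustin \cite[Theorem 2.1]{BBK} represented each truncated Toeplitz operator $T$ by a complex Carleson measure for $H^2\ominus\theta H^2$. We find that the measure can be taken absolutely continuous, with Carleson constant arbitrarily close to $\|T\|$.

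Section \ref{sec:prelim} recalls the geometry of the dilation and defines truncated multiplication operators for an arbitrary $A$. Section \ref{sec:finite} treats the case of a finite defect index, by adapting the summation argument of \cite{Sar,BT,KT}. Section \ref{sec:infinite} treats two infinite indices by a category argument, and ends with the general result, Theorem \ref{thm:main}. The factorization is proved in Section \ref{sec:factor}, which also contains examples showing its sharpness.

\section{Preliminaries}\label{sec:prelim}

All Hilbert spaces are complex and separable. The spaces $L^p$ and $H^p$ are taken with respect to normalized Lebesgue measure $m$ on the boundary $\mathbb{T}$ of the unit disk $\mathbb{D}$, and $\chi(\zeta)=\zeta$. We write $v\otimes w$ for the operator $h\mapsto\langle h,w\rangle v$. From now on, $A$ is a completely nonunitary contraction on $\cH$, with minimal unitary dilation $U$ on $\cK$, and $d$ and $d_*$ are the ranks of $I-A^*A$ and $I-AA^*$. We set
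\[
\cN=\ker(I-A^*A)=\{x\in\cH:Ux=Ax\}.
\]
By polarization, $T\in\cB(\cH)$ is $A$-invariant precisely when
\begin{equation}\label{eq:inv}
\langle TAx,Ay\rangle=\langle Tx,y\rangle,\quad x,y\in\cN.
\end{equation}
Since $A$ maps $\cN$ onto $\ker(I-AA^*)$, with inverse $A^*$, the operators $A$ and $A^*$ have the same invariant operators \cite[Lemma 3.2]{BT}.

We need the following facts from \cite[Chapter II]{SzNF}. The spectral measure of $U$ is absolutely continuous. The spaces
\[
\cF=[(I-U^*A)\cH]^-,\quad\cF_*=[(I-UA^*)\cH]^-
\]
are wandering for $U$, their dimensions are $d$ and $d_*$, and
\begin{equation}\label{eq:decomp}
\cK=\Big[\bigoplus_{k\ge1}U^{-k}\cF_*\Big]\oplus\cH\oplus\Big[\bigoplus_{k\ge1}U^{k}\cF\Big].
\end{equation}
Finally, the spaces $U^k\cF$ and $U^k\cF_*$, $k\in\mathbb{Z}$, together span $\cK$. Replacing $(A,U)$ by $(A^*,U^*)$ interchanges $\cF$ and $\cF_*$, and we use this symmetry freely.

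For $x,h\in\cH$ we have $\langle x,(I-U^*A)h\rangle=\langle(I-A^*A)x,h\rangle$, so
\begin{equation}\label{eq:N}
\cN=\cH\cap\cF^\perp.
\end{equation}
The identity $(I-UA^*)h=(I-AA^*)h-(U-A)A^*h$ shows that
\begin{equation}\label{eq:Fstar}
\cF_*\subset\cH\oplus U\cF.
\end{equation}
Moreover, $P_\cH$ is injective on $\cF_*$. Indeed, $\cF_*\perp U\cH$ by \eqref{eq:decomp}, so a vector of $\cF_*$ that is orthogonal to $\cH$ is orthogonal to $(I-UA^*)\cH$.

We realize $\cK$ as a direct integral $\int^\oplus_{\mathbb{T}}\cK(\zeta)\,dm(\zeta)$ on which $U$ is multiplication by $\chi$; see \cite{Dix} for direct integrals and multiplicity theory. For $x,y\in\cK$, define $x\cdot y\in L^1$ by $(x\cdot y)(\zeta)=\langle x(\zeta),y(\zeta)\rangle$. Its Fourier coefficient of index $-k$ is $\langle U^kx,y\rangle$. In particular, $e\cdot e'$ is the constant $\langle e,e'\rangle$ when $e$ and $e'$ lie in the same wandering subspace. If $x\in\cH$ and $k\ge0$, then $U^kx-A^kx\in\bigoplus_{j\ge1}U^j\cF$. Together with \eqref{eq:decomp}, this gives
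\begin{equation}\label{eq:coeff}
\langle U^kx,e\rangle=\begin{cases}\langle A^kx,e\rangle,&k\ge0,\\0,&k<0,\end{cases}\qquad x\in\cH,\ e\in\cF.
\end{equation}
Thus $x\cdot e\in\overline{H^2}$ for $x\in\cH$ and $e\in\cF$. By symmetry, $x\cdot e\in H^2$ for $x\in\cH$ and $e\in\cF_*$.

Let $\Kb$ be the Banach space of those $x\in\cK$ for which $\|x\|_\infty=\operatorname{ess\,sup}_\zeta\|x(\zeta)\|$ is finite, and let $\Hb$ be its closed subspace $\cH\cap\Kb$. Every wandering subspace is contained in $\Kb$. If $e\in\cF_*$ and $k\in\mathbb{Z}$, then $U^ke$ has only finitely many nonzero components in \eqref{eq:decomp}, because $\cF_*$ is wandering and \eqref{eq:Fstar} holds. Hence $P_\cH U^ke\in\Hb$. The same is true for $e\in\cF$, and therefore $\Hb$ is dense in $\cH$.

A linear transformation $X$ in $\cK$ \emph{commutes} with $U$ if $U\dom X=\dom X$ and $XUx=UXx$ for $x\in\dom X$.

\begin{defn}\label{def:TMO}
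An operator $T\in\cB(\cH)$ is the \emph{compression} of $X$ if $\cH\cap\dom X$ is dense in $\cH$ and $Tx=P_\cH Xx$ for every $x\in\cH\cap\dom X$. We call $T$ a \emph{truncated multiplication operator}, and write $T\in\cT_A$, if it is the compression of a closed linear transformation that commutes with $U$.
\end{defn}

A measurable field $F$ of bounded operators $F(\zeta)\in\cB(\cK(\zeta))$ determines a multiplication $M_F$, defined on all $x\in\cK$ such that $Fx\in\cK$. It commutes with $U$, and it is closed, as one sees by passing to almost everywhere convergent subsequences. The essentially bounded fields give the elements of $\{U\}'$. We call $F$ \emph{square integrable} if $\|F(\cdot)\|\in L^2$. In this case the domains of $M_F$ and $M_{F^*}$ contain $\Kb$, and we say that $F$ is a \emph{symbol} of $T\in\cB(\cH)$ if
\[
\langle Tx,y\rangle=\langle M_Fx,y\rangle,\quad x,y\in\Hb.
\]
This is the kind of symbol used in \cite{Sar,BT,KT}. If it exists, then $T^*y=P_\cH M_{F^*}y$ for $y\in\Hb$, so $\langle M_Fx,y\rangle=\langle x,M_{F^*}y\rangle=\langle Tx,y\rangle$ for all $x\in\cH\cap\dom M_F$ and $y\in\Hb$. Thus $T$ is the compression of $M_F$. Likewise, $T^*$ is the compression of $M_{F^*}$.

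We also use a standard averaging device; compare \cite{Dou}. Fix a Banach limit $\LIM$. For each $B\in\cB(\cK)$, the formula
\begin{equation}\label{eq:average}
\langle B_\infty x,y\rangle=\LIM_n\langle BU^nx,U^ny\rangle,\quad x,y\in\cK,
\end{equation}
defines an operator $B_\infty\in\{U\}'$ with $\|B_\infty\|\le\|B\|$.

\section{Characterization by invariance when one defect index is finite}\label{sec:finite}

A single finite defect index is enough for the results of \cite{BT,KT} to persist.

\begin{thm}\label{thm:finite}
Suppose that $\min\{d,d_*\}<\infty$. For $T\in\cB(\cH)$, the following are equivalent\emph{:}
\begin{enumerate}
\item[\rm(1)] $T$ has a square integrable symbol.
\item[\rm(2)] $T\in\cT_A$.
\item[\rm(3)] $T$ is $A$-invariant.
\end{enumerate}
The symbol in {\rm(1)} can be chosen of the form $F_0+F_1$, where $\|F_0(\zeta)\|\le\|T\|$ and $F_1(\zeta)$ has rank at most $2\min\{d,d_*\}$ for almost every $\zeta$.
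\end{thm}

\begin{proof}
By symmetry, we may assume that $d\le d_*$. We have already seen that (1) implies (2).

Let $T$ be the compression of $X$, where $X$ commutes with $U$. The space $\cN$ has finite codimension in $\cH$, so its intersection with the dense linear manifold $\cH\cap\dom X$ is dense in $\cN$. For $x$ in this intersection and $y\in\cN$, we have $Ax=Ux\in\cH\cap\dom X$ and
\[
\langle TAx,Ay\rangle=\langle XUx,Uy\rangle=\langle Xx,y\rangle=\langle Tx,y\rangle.
\]
Thus (2) implies (3).

Assume (3). Let $e_1,\dots,e_d$ be an orthonormal basis of $\cF$, let $P$ be the projection of $\cH$ onto $\cH\ominus\cN$, and set $\Gamma=T-A^*TA$. By \eqref{eq:inv}, $\Gamma=\Gamma P+P\Gamma(I-P)$. The operator $\Gamma P$ and the adjoint of $P\Gamma(I-P)$ vanish on $\cN$. By \eqref{eq:N}, there are vectors $v_i,w_i\in\cH$ such that
\[
\langle\Gamma x,y\rangle=\sum_{i=1}^d\big[\langle x,e_i\rangle\overline{\langle y,v_i\rangle}+\langle x,w_i\rangle\overline{\langle y,e_i\rangle}\big],\quad x,y\in\cH.
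\]
Apply this to $A^kx$ and $A^ky$ for $0\le k<n$, and add. Using \eqref{eq:coeff} and $A^k=P_\cH U^k|\cH$, we obtain
\begin{multline}\label{eq:sum}
\langle Tx,y\rangle-\langle TA^nx,A^ny\rangle\\
=\sum_{i=1}^d\sum_{k=0}^{n-1}\big[\langle U^kx,e_i\rangle\overline{\langle U^ky,v_i\rangle}+\langle U^kx,w_i\rangle\overline{\langle U^ky,e_i\rangle}\big].
\end{multline}
Let $x,y\in\Hb$. Then $x\cdot e_i$, $y\cdot v_i$, $x\cdot w_i$, and $y\cdot e_i$ belong to $L^2$, and the expression in brackets vanishes for $k<0$ by \eqref{eq:coeff}. By Parseval's identity, the right side of \eqref{eq:sum} tends to
\[
\sum_{i=1}^d\int_{\mathbb{T}}\big[(x\cdot e_i)\overline{(y\cdot v_i)}+(x\cdot w_i)\overline{(y\cdot e_i)}\big]\,dm=\langle M_{F_1}x,y\rangle,
\]
where
\[
F_1(\zeta)=\sum_{i=1}^d\big[v_i(\zeta)\otimes e_i(\zeta)+e_i(\zeta)\otimes w_i(\zeta)\big].
\]
This field is square integrable because $\|e_i(\zeta)\|=1$. Now apply \eqref{eq:average} to $B=TP_\cH$, and write $B_\infty=M_{F_0}$. We have $\langle BU^nx,U^ny\rangle=\langle TA^nx,A^ny\rangle$, so taking the Banach limit in \eqref{eq:sum} shows that $F_0+F_1$ is a symbol of $T$.
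\end{proof}

No weaker condition on the defect indices guarantees (1).

\begin{example}\label{ex:basic}
Let $\cM$ be either $H^2$ or $H^2\ominus\theta H^2$, where $\theta$ is an inner function that is not a finite Blaschke product. Let $S$ be the compression to $\cM$ of multiplication by $\chi$, and let $A=S\oplus0$ on $\cH=\cM\oplus\ell^2$. Then $d=d_*=\infty$, and $U$ is multiplication by $\chi$ on $L^2\oplus L^2(\ell^2)$. In the second case, $A$ is of class $C_{00}$. Choose a unitary operator $V:\cM\to\ell^2$, and set
\[
T(f\oplus c)=0\oplus Vf.
\]
Since $\cN$ and $A\cN$ lie in $\cM\oplus\{0\}$, both sides of \eqref{eq:inv} vanish, and $T$ is $A$-invariant.

Suppose that $T$ has a square integrable symbol $F$, and let $(g_j)\in L^2(\ell^2)$ be the second component of $M_F(1\oplus0)$. Then $Vf=(\int fg_j\,dm)_j$ for all bounded $f\in\cM$. Since $\sum\|g_j\|_2^2<\infty$, the unitary operator $V$ is Hilbert--Schmidt, which is absurd.

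More is true if $\cM=H^2$, so that $\cN=H^2\oplus\{0\}$. If $T$ is the compression of any $X$ commuting with $U$, then $\cN\cap\dom X=\{0\}$. Indeed, let $x=f\oplus0\in\cN\cap\dom X$, and let $g$ be the second component of $Xx$. For $n\ge0$ we have $U^nx\in\cH\cap\dom X$, so $TU^nx=P_\cH U^nXx$. Hence $V(\chi^nf)=\widehat g(-n)\to0$, and $f=0$.
\end{example}

\section{Two infinite defect indices}\label{sec:infinite}

In spite of Example \ref{ex:basic}, invariant operators are still truncated multiplication operators when $d=d_*=\infty$. The reason is the following.

\begin{thm}\label{thm:infinite}
Suppose that $d=d_*=\infty$. There is a dense linear manifold $\mathcal{E}\subset\cH$ such that every $T\in\cB(\cH)$ is the compression of a closed linear transformation $X$ that commutes with $U$ and satisfies $\cH\cap\dom X=\mathcal{E}$. In particular, $\cT_A=\cB(\cH)$.
\end{thm}

The main difficulty is to control the intersection $\cH\cap\dom X$. We do this by finding a total sequence in $\cH$ whose combinations with nonconstant coefficients never lie in $\cH$. The first lemma is a variant of a familiar fact on common inner divisors of generic linear combinations; see \cite[Chapter III]{Ber}.

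\begin{lem}\label{lem:arith}
Let $\delta,g_1,\dots,g_N\in H^\infty$ with $\delta\ne0$, and set $p_t=t^N+g_1t^{N-1}+\dots+g_N$ for $t\in\mathbb{C}$. For all but countably many $t$, the functions $\delta$ and $p_t$ have no nonconstant common inner divisor.
\end{lem}

\begin{proof}
Each of the countably many zeros of $\delta$ in $\mathbb{D}$ is a zero of $p_t$ for at most $N$ values of $t$. It remains to consider singular divisors. Let $\mu$ be the measure defining the singular inner factor of $\delta$. Let $\mu_t\le\mu$ be the measure defining the greatest common singular inner divisor of $\delta$ and $p_t$, and put $\sigma_t=\{d\mu_t/d\mu>0\}$. If $t_0,\dots,t_N$ are distinct, Lagrange interpolation gives
\[
1=\sum_{i=0}^Np_{t_i}\prod_{l\ne i}(t_i-t_l)^{-1}.
\]
So $p_{t_0},\dots,p_{t_N}$ have no nonconstant common inner divisor, and therefore $\mu(\sigma_{t_0}\cap\dots\cap\sigma_{t_N})=0$. It follows that $\sum_{t\in E}\mu(\sigma_t)\le N\mu(\mathbb{T})$ for every finite set $E$. Thus $\mu_t=0$ for all but countably many $t$.
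\end{proof}

\begin{lem}\label{lem:perturb}
Suppose that $d_*=\infty$. Given $x_1,\dots,x_N\in\Hb$ and $\varepsilon>0$, there are $x_1',\dots,x_N'\in\Hb$, with $\|x_j-x_j'\|_\infty<\varepsilon$, that have the following property. If $\varphi_1,\dots,\varphi_N\in L^2$ and $\sum_j\varphi_jx_j'\in\cH$, then $\varphi_1,\dots,\varphi_N\in H^2$.
\end{lem}

\begin{proof}
Choose orthonormal vectors $e_1,\dots,e_{2N}\in\cF_*$, and set $b_j=P_\cH e_j\in\Hb$. The $2N\times2N$ matrix $B$ with $(i,j)$ entry $b_j\cdot e_i$ has entries in $H^\infty$. We claim that it is invertible over $H^\infty$. Since $P_\cH$ is injective on $\cF_*$, there is $\kappa<1$ such that $\|e-P_\cH e\|\le\kappa\|e\|$ for all $e$ in the span of the $e_j$. By \eqref{eq:Fstar}, $e-P_\cH e$ lies in the wandering subspace $U\cF$. Hence, for $e,e'$ in this span,
\[
|\langle e,e'\rangle-(P_\cH e)\cdot e'|=|(e-P_\cH e)\cdot e'|\le\kappa\|e\|\|e'\|
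\]
almost everywhere. Thus $\|I-B(\zeta)\|\le\kappa$ almost everywhere, and the claim follows.

Let $G$ be the $2N\times N$ matrix over $H^\infty$ with $(i,j)$ entry $x_j\cdot e_i$. Put $x_j'=x_j+sb_j+tb_{N+j}$, with scalars $s,t$ to be chosen, and let $G'$ be the corresponding matrix. There are $N\times N$ matrices $G_1,G_2$ over $H^\infty$ such that
\[
B^{-1}G=\begin{bmatrix}G_1\\G_2\end{bmatrix},\qquad B^{-1}G'=\begin{bmatrix}G_1+sI\\G_2+tI\end{bmatrix}.
\]
First choose $s$ so that $\delta=\det(G_1+sI)$ does not vanish at the origin. Then use Lemma \ref{lem:arith} to choose $t$ so that $\delta$ and $p_t=\det(G_2+tI)$ have no nonconstant common inner divisor. Both $s$ and $t$ can be taken as small as we like.

Suppose that $h=\sum_j\varphi_jx_j'\in\cH$, and let $\varphi$ be the column $(\varphi_j)$. The entries $h\cdot e_i$ of $G'\varphi$ lie in $H^2$, and hence so do those of $(G_1+sI)\varphi$ and $(G_2+tI)\varphi$. Multiplying by the adjugate matrices, we find that $\delta\varphi_j$ and $p_t\varphi_j$ lie in $H^2$. By Beurling's theorem, $1$ is a limit in $H^2$ of functions $\delta q+p_tq'$, with $q$ and $q'$ polynomials. So $\varphi_j$ is a limit in $L^1$ of functions in $H^2$, and $\varphi_j\in H^1\cap L^2=H^2$.
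\end{proof}

Let $\mathfrak{X}$ be the Banach space of sequences $\mathbf{x}=(x_n)_{n\ge1}$ in $\Hb$ with finite norm $\|\mathbf{x}\|=(\sum\|x_n\|_\infty^2)^{1/2}$. Each $\mathbf{x}\in\mathfrak{X}$ defines an operator $R_{\mathbf{x}}:L^2(\ell^2)\to\cK$ by
\[
(R_{\mathbf{x}}\varphi)(\zeta)=\sum_{n\ge1}\varphi_n(\zeta)x_n(\zeta).
\]
We have $\|R_{\mathbf{x}}\|\le\|\mathbf{x}\|$ and $R_{\mathbf{x}}(\chi\varphi)=UR_{\mathbf{x}}\varphi$. We identify $\ell^2$ with the constant functions in $L^2(\ell^2)$, and denote its standard basis by $(\epsilon_j)$. Clearly $R_{\mathbf{x}}\ell^2\subset\cH$.

\begin{prop}\label{prop:baire}
If $d=d_*=\infty$, there is $\mathbf{x}\in\mathfrak{X}$ such that $R_{\mathbf{x}}\ell^2$ is dense in $\cH$, and $R_{\mathbf{x}}\varphi\in\cH$ only when $\varphi$ is constant.
\end{prop}

\begin{proof}
Let $(h_j)$ be a sequence in $\Hb$ that is dense in $\cH$. For $j,p\ge1$ and $k\in\mathbb{Z}\setminus\{0\}$, consider the open sets
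\begin{align*}
\mathcal{O}_{j,p}&=\{\mathbf{x}\in\mathfrak{X}:\|R_{\mathbf{x}}c-h_j\|<1/p\text{ for some }c\in\ell^2\},\\
\mathcal{O}_{j,k,p}&=\{\mathbf{x}\in\mathfrak{X}:\|R_{\mathbf{x}}^*w-\chi^k\epsilon_j\|<1/p\text{ for some }w\in\cK\ominus\cH\}.
\end{align*}
To show that they are dense, it suffices to approximate a sequence $\mathbf{x}$ such that $x_n=0$ for $n>N$, where $N\ge j$. Replacing $x_{N+1}$ by a small nonzero multiple of $h_j$ gives a nearby element of $\mathcal{O}_{j,p}$.

If $k<0$, modify the first $N$ terms as in Lemma \ref{lem:perturb} to obtain $\mathbf{x}'$. Then $\chi^k\epsilon_j$ is orthogonal to
\[
\{\varphi:R_{\mathbf{x}'}\varphi\in\cH\}=[R_{\mathbf{x}'}^*(\cK\ominus\cH)]^\perp.
\]
So it lies in the closure of $R_{\mathbf{x}'}^*(\cK\ominus\cH)$, and $\mathbf{x}'\in\mathcal{O}_{j,k,p}$. If $k>0$, we argue in the same way, applying Lemma \ref{lem:perturb} to $A^*$. This uses $d=\infty$, and it replaces $H^2$ by $\overline{H^2}$.

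By Baire's theorem, some $\mathbf{x}$ lies in all these sets. Then $R_{\mathbf{x}}\ell^2$ is dense in $\cH$, and $R_{\mathbf{x}}\varphi\in\cH$ implies $\varphi\perp\chi^k\epsilon_j$ for all $j$ and all $k\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Let $\mathbf{x}$ be given by Proposition \ref{prop:baire}, and set $R=R_{\mathbf{x}}$ and $\mathcal{E}=R\ell^2$. The operator $R$ is injective, because $R\varphi=0$ forces both $\varphi$ and $\chi\varphi$ to be constant.

Fix $T\in\cB(\cH)$. Since $\sum\|Tx_n\|^2<\infty$, the function
\[
\rho(\zeta)=\Big(\sum_{n\ge1}\|(Tx_n)(\zeta)\|^2\Big)^{1/2}
\]
belongs to $L^2$. Let $\psi\in H^2$ be an outer function with $|\psi|=1+\rho$, and let $(u_n)$ be an orthonormal sequence in $U\cF$. For almost every $\zeta$, the vectors $u_n(\zeta)$ are orthonormal, so the formula
\[
Q(\zeta)c=\sum_{n\ge1}c_n(Tx_n)(\zeta)+\psi(\zeta)\sum_{n\ge1}c_nu_n(\zeta),\quad c\in\ell^2,
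\]
defines an operator $Q(\zeta):\ell^2\to\cK(\zeta)$ such that
\[
\|c\|\le\|Q(\zeta)c\|\le(1+2\rho(\zeta))\|c\|.
\]
Let $M_Q$ be multiplication by $Q$, defined on all $\varphi\in L^2(\ell^2)$ with $Q\varphi\in\cK$. It is closed, its domain contains the constants, and $\|M_Q\varphi\|\ge\|\varphi\|$. Define $X$ on $R(\dom M_Q)$ by
\[
XR\varphi=M_Q\varphi.
\]
Then $X$ commutes with $U$. To see that it is closed, suppose that $R\varphi^{(k)}\to x$ and $M_Q\varphi^{(k)}\to y$. The lower bound for $M_Q$ shows that $\varphi^{(k)}$ converges to some $\varphi$. Then $\varphi\in\dom M_Q$, $M_Q\varphi=y$, and $R\varphi=x$, as required.

By the choice of $\mathbf{x}$, we have $\cH\cap\dom X=\mathcal{E}$. Finally, for $c\in\ell^2$ and $u=\sum c_nu_n\in U\cF$,
\[
XRc=TRc+\sum_{k\ge0}\widehat\psi(k)U^ku.
\]
The last sum is orthogonal to $\cH$ by \eqref{eq:decomp}, so $P_\cH XRc=TRc$.
\end{proof}

Combining the two cases gives our first main result.

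\begin{thm}\label{thm:main}
Let $A$ be any completely nonunitary contraction. Every $A$-invariant operator is the compression of a closed linear transformation commuting with $U$. Moreover, the following are equivalent\emph{:}
\begin{enumerate}
\item[\rm(1)] $\cT_A$ is exactly the space of $A$-invariant operators.
\item[\rm(2)] Either $\min\{d,d_*\}<\infty$, or $\|Ax\|<\|x\|$ for every nonzero $x\in\cH$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\min\{d,d_*\}<\infty$, everything follows from Theorem \ref{thm:finite}. Otherwise $\cT_A=\cB(\cH)$ by Theorem \ref{thm:infinite}, and we must show that all operators are $A$-invariant if and only if $\cN=\{0\}$. One direction is trivial. For the other, let $x\in\cN$ be a unit vector. Then $Ax$ is not a multiple of $x$, because $A$ is completely nonunitary. So $|\langle Ax,x\rangle|<1$, and $x\otimes x$ is not $A$-invariant.
\end{proof}

\begin{rem}
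When one defect index is finite, $X$ can be chosen so that $T^*$ is also the compression of $X^*$. We do not know whether this can always be arranged when $d=d_*=\infty$. Example \ref{ex:basic} shows that in this case $\dom X$ cannot be required to contain $\Hb$, or even a single nonzero vector of $\cN$.
\end{rem}

\section{Factorization of invariant operators}\label{sec:factor}

We turn to a characterization of invariance that does not depend on the defect indices and involves no choice of a dense manifold in $\cH$. Let $\cK_0$ be the linear span of the vectors $\varphi(U)x$, with $\varphi\in L^\infty$ and $x\in\cH$.

\begin{defn}
A \emph{multiplier} is a linear map $Y:\cK_0\to\cK$ such that $Y|\cH$ is bounded and $Y\varphi(U)x=\varphi(U)Yx$ for all $\varphi\in L^\infty$ and $x\in\cK_0$.
\end{defn}

\begin{thm}\label{thm:factor}
Let $A$ be any completely nonunitary contraction. For $T\in\cB(\cH)$, the following are equivalent\emph{:}
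\begin{enumerate}
\item[\rm(1)] $T$ is $A$-invariant.
\item[\rm(2)] There are multipliers $Y,Z$ such that $\langle Tx,y\rangle=\langle Yx,Zy\rangle$ for all $x,y\in\cH$.
\item[\rm(3)] $T$ lies in the closure of $\{P_\cH X|\cH:X\in\{U\}'\}$ in the weak operator topology.
\end{enumerate}
If these hold and $\|T\|<1$, then $Y|\cH$ can be taken contractive and $Z|\cH$ isometric. Consequently, for every $A$-invariant $T$,
\begin{equation}\label{eq:norm}
\|T\|=\inf\|Y|\cH\|\,\|Z|\cH\|,
\end{equation}
where the infimum is over all pairs $Y,Z$ as in {\rm(2)}.
\end{thm}

The proof starts by extending an isometry built from the data to a unitary operator. This is the method of Arocena, Cotlar, and Sadosky in lifting problems \cite{Aro,Sad}. The next lemma lets us return from that unitary operator to $U$. For scalar model spaces, related statements are \cite[Proposition 3.1 and Lemma 4.2]{BBK}; for intertwining maps viewed as multipliers of analytic functions, see \cite{GMR}.

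\begin{lem}\label{lem:pointwise}
Let $W$ be multiplication by $\chi$ on a direct integral $\cK'=\int_{\mathbb{T}}^\oplus\cK'(\zeta)\,dm(\zeta)$. Let $J:\cH\to\cK'$ be a bounded operator such that $JAx=WJx$ for $x\in\cN$, and let $x_1,\dots,x_n\in\cH$. Then, for almost every $\zeta\in\mathbb{T}$ and all $c\in\mathbb{C}^n$,
\[
\sum_jc_jx_j(\zeta)=0\quad\text{implies}\quad\sum_jc_j(Jx_j)(\zeta)=0.
\]
\end{lem}

\begin{proof}
Define integrable $n\times n$ matrix functions $G$ and $G'$ by
\[
\langle G(\zeta)c,c\rangle=\Big\|\sum_jc_jx_j(\zeta)\Big\|^2,\quad\langle G'(\zeta)c,c\rangle=\Big\|\sum_jc_j(Jx_j)(\zeta)\Big\|^2.
\]
Let $(e_i)$ be an orthonormal basis of $\cF$, and let $E$ be the matrix with $(i,j)$ entry $x_j\cdot e_i$. It has $n$ columns and $d$ rows, and $\ker G(\zeta)\subset\ker E(\zeta)$ almost everywhere. Extend the entries of all three matrices to $\mathbb{D}$ by their Poisson integrals.

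Let $\lambda\in\mathbb{D}$, $c\in\mathbb{C}^n$, $x=\sum c_jx_j$, and $y=(I-\overline\lambda A)^{-1}x$. By \eqref{eq:coeff}, the entries of $E(\lambda)c$ are $\langle y,e_i\rangle$. If $E(\lambda)c=0$, then $y\in\cN$ by \eqref{eq:N}, and hence $x=(I-\overline\lambda U)y$ and $Jx=(I-\overline\lambda W)Jy$. In this case
\begin{align*}
\langle G(\lambda)c,c\rangle&=(1-|\lambda|^2)\|(I-\overline\lambda U)^{-1}x\|^2=(1-|\lambda|^2)\|y\|^2,\\
\langle G'(\lambda)c,c\rangle&=(1-|\lambda|^2)\|(I-\overline\lambda W)^{-1}Jx\|^2=(1-|\lambda|^2)\|Jy\|^2.
\end{align*}
We have shown that
\begin{equation}\label{eq:compare}
\langle G'(\lambda)c,c\rangle\le\|J\|^2\langle G(\lambda)c,c\rangle,\quad\lambda\in\mathbb{D},\ c\in\ker E(\lambda).
\end{equation}

Let $r\le n$ be the largest rank of $E(\lambda)$ for $\lambda\in\mathbb{D}$. If $r=0$, the lemma follows from \eqref{eq:compare} by taking radial limits. Otherwise, choose $r$ rows of $E$ that form a matrix $E_0$ with an $r\times r$ minor not identically zero in $\mathbb{D}$. This minor is the conjugate of a function in the Nevanlinna class, so its radial limits are nonzero almost everywhere. Therefore, for almost every $\zeta$, the matrix $E_0(\zeta)$ has rank $r$, the inclusion $\ker G(\zeta)\subset\ker E_0(\zeta)$ holds, and $G,G',E_0$ converge radially to their values at $\zeta$.

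Fix such a $\zeta$ and $c\in\ker G(\zeta)$. For $t<1$ close to $1$, the matrix $E_0(t\zeta)$ has rank $r$, so $\ker E_0(t\zeta)=\ker E(t\zeta)$ by the maximality of $r$. The projection $I-E_0^*(E_0E_0^*)^{-1}E_0$ onto the kernel depends continuously on a matrix $E_0$ of rank $r$. Hence the projections $c_t$ of $c$ onto $\ker E(t\zeta)$ tend to $c$ as $t\to1$. Applying \eqref{eq:compare} to $t\zeta$ and $c_t$, and letting $t\to1$, we get $\langle G'(\zeta)c,c\rangle\le\|J\|^2\langle G(\zeta)c,c\rangle=0$.
\end{proof}

\begin{cor}\label{cor:extend}
A bounded operator $J:\cH\to\cK$ is the restriction of a multiplier if and only if $JAx=UJx$ for all $x\in\cN$.
\end{cor}

\begin{proof}
The condition is necessary because $Ax=Ux$ on $\cN$. If it holds, Lemma \ref{lem:pointwise} shows that the map $\sum\varphi_j(U)x_j\mapsto\sum\varphi_j(U)Jx_j$ is well defined on $\cK_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
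Compressions of operators in $\{U\}'$ satisfy \eqref{eq:inv}, and this condition is preserved under weak limits. So (3) implies (1).

Assume (1) and, after scaling, that $\|T\|<1$. Let $\mathcal{G}$ be the space $\cH\oplus\cH$ with the scalar product
\[
[x\oplus y,x'\oplus y']=\langle x,x'\rangle+\langle Tx,y'\rangle+\langle T^*y,x'\rangle+\langle y,y'\rangle.
\]
Its norm is equivalent to the usual one. By \eqref{eq:inv}, $A\oplus A$ is isometric on $\cN\oplus\cN$ for this norm. Let $A'$ be the partial isometry on $\mathcal{G}$ that has initial space $\cN\oplus\cN$ and agrees there with $A\oplus A$.

The contraction $A'$ is completely nonunitary. Indeed, suppose that a subspace $\cM$ reduces $A'$ to a unitary operator. Then $\cM\subset\cN\oplus\cN$ and $(A\oplus A)\cM=\cM$. Since $A^*A=I$ on $\cN$, the space $\cM$ also reduces $A\oplus A$ to a unitary operator for the usual scalar product. Hence $\cM=\{0\}$.

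It follows that the minimal unitary dilation $W$ of $A'$, acting on $\cK'\supset\mathcal{G}$, is absolutely continuous. It agrees with $A'$ on $\cN\oplus\cN$. The maps $J_1x=x\oplus0$ and $J_2x=0\oplus x$ are thus isometries from $\cH$ to $\cK'$ such that $J_iAx=WJ_ix$ for $x\in\cN$, and
\[
\langle J_1x,J_2y\rangle_{\cK'}=\langle Tx,y\rangle,\quad x,y\in\cH.
\]
Let $\cK_2$ be the smallest reducing subspace for $W$ containing $J_2\cH$, and let $(x_n)$ be a dense sequence in $\cH$. For almost every $\zeta$, the fiber $\cK_2(\zeta)$ is spanned by the vectors $(J_2x_n)(\zeta)$. Lemma \ref{lem:pointwise} then shows that $\dim\cK_2(\zeta)\le\dim\cK(\zeta)$ almost everywhere. By multiplicity theory, there is an isometry $\Omega:\cK_2\to\cK$ with $\Omega W=U\Omega$ on $\cK_2$. By Corollary \ref{cor:extend}, the contraction $\Omega P_{\cK_2}J_1$ and the isometry $\Omega J_2$ extend to multipliers $Y$ and $Z$. These satisfy (2). We have also proved the assertion about norms, and \eqref{eq:norm} follows by scaling, the inequality $\le$ being obvious.

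Finally, assume (2). By the Hahn--Banach theorem, (3) follows if we show that $\sum_j\langle Tx_j,y_j\rangle=0$ whenever $x_1,\dots,x_n,y_1,\dots,y_n\in\cH$ satisfy $\sum_j\langle Xx_j,y_j\rangle=0$ for all $X\in\{U\}'$. Put $K(\zeta)=\sum_jx_j(\zeta)\otimes y_j(\zeta)$. Taking for $X$ the multiplication by $K(\zeta)^*/(1+\|K(\zeta)\|)$ gives
\[
\int_{\mathbb{T}}\frac{\tr(K(\zeta)^*K(\zeta))}{1+\|K(\zeta)\|}\,dm(\zeta)=0,
\]
so $K=0$ almost everywhere. By Lemma \ref{lem:pointwise}, for almost every $\zeta$ there are finite rank operators $Y_\zeta,Z_\zeta$ on $\cK(\zeta)$ such that $Y_\zeta x_j(\zeta)=(Yx_j)(\zeta)$ and $Z_\zeta y_j(\zeta)=(Zy_j)(\zeta)$ for all $j$. Hence
\[
\sum_j\langle(Yx_j)(\zeta),(Zy_j)(\zeta)\rangle=\tr(Y_\zeta K(\zeta)Z_\zeta^*)=0,
\]
and integration completes the proof.
\end{proof}

When one defect index is finite, multipliers are ordinary multiplications.

\begin{prop}\label{prop:mult}
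If $\min\{d,d_*\}<\infty$, every multiplier is the restriction of $M_G$ for some square integrable field $G$.
\end{prop}

\begin{proof}
We may assume that $d<\infty$. Let $e_1,\dots,e_d$ be an orthonormal basis of $\cF$, and let $J$ be the restriction of the multiplier to $\cH$. Since $J-U^*JA$ vanishes on $\cN$, there are $v_i\in\cK$ such that $Jx-U^*JAx=\sum_i\langle x,e_i\rangle v_i$ for $x\in\cH$. Replace $x$ by $A^kx$, take the scalar product with $U^ky$, where $y\in\Kb$, and add. This gives
\[
\langle Jx,y\rangle-\langle JP_\cH U^nx,U^ny\rangle=\sum_{i=1}^d\sum_{k=0}^{n-1}\langle U^kx,e_i\rangle\overline{\langle U^ky,v_i\rangle}.
\]
Let $M_{G_0}=(JP_\cH)_\infty$ as in \eqref{eq:average}, and set $G(\zeta)=G_0(\zeta)+\sum_iv_i(\zeta)\otimes e_i(\zeta)$. By \eqref{eq:coeff} and Parseval's identity,
\[
\langle Jx,y\rangle=\int_{\mathbb{T}}\langle G(\zeta)x(\zeta),y(\zeta)\rangle\,dm(\zeta).
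\]
As $y\in\Kb$ is arbitrary, $(Jx)(\zeta)=G(\zeta)x(\zeta)$ almost everywhere. The equality extends to $\cK_0$.
\end{proof}

\begin{cor}\label{cor:carleson}
Suppose that $\min\{d,d_*\}<\infty$, that $T$ is $A$-invariant, and that $\varepsilon>0$. There is a measurable field $F$, with $\|F(\cdot)\|\in L^1$, such that for all $x,y\in\cH$,
\[
\int_{\mathbb{T}}|\langle Fx,y\rangle|\,dm\le(\|T\|+\varepsilon)\|x\|\|y\|\quad\text{and}\quad\langle Tx,y\rangle=\int_{\mathbb{T}}\langle Fx,y\rangle\,dm,
\]
the scalar products under the integrals being taken pointwise. In particular, for every bounded truncated Toeplitz operator $T$ on $H^2\ominus\theta H^2$, there is $\varphi\in L^1$ such that
\[
\int_{\mathbb{T}}|f|^2|\varphi|\,dm\le(\|T\|+\varepsilon)\|f\|_2^2,\quad\langle Tf,g\rangle=\int_{\mathbb{T}}f\overline g\varphi\,dm,\quad f,g\in H^2\ominus\theta H^2.
\]
\end{cor}

\begin{proof}
Choose $Y,Z$ as in Theorem \ref{thm:factor}, with $\|Y|\cH\|\,\|Z|\cH\|\le\|T\|+\varepsilon$. They are multiplications by square integrable fields $G_1,G_2$. Take $F=G_2^*G_1$ and apply the Schwarz inequality.
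\end{proof}

The last two examples show that Theorem \ref{thm:factor} cannot be improved in two natural ways.

\begin{example}
The infimum in \eqref{eq:norm} need not be attained. Let $A$ be the compression of the shift to the span of $1$ and $\chi$ in $\cK=L^2$, and let $T$ be the $2\times2$ matrix with all entries equal to $1$. It is $A$-invariant and $\|T\|=2$. Multipliers $Y,Z$ are multiplications by $g=Y1$ and $h=Z1$. Suppose that they represent $T$ and that $\|Y|\cH\|=\|Z|\cH\|=\sqrt2$. For $x=1+\chi$ we have $\langle Yx,Zx\rangle=2\|x\|^2$, which forces $Yx=Zx$, and so $g=h$. But then $\|g(1-\chi)\|_2^2=\langle T(1-\chi),1-\chi\rangle=0$, so $g=0$, a contradiction. This is the same obstruction as the one noted after Theorem 2.1 in \cite{BBK}.
\end{example}

\begin{example}
When $d=d_*=\infty$, the multipliers cannot always be chosen closable. Take $A$ and $T$ from Example \ref{ex:basic}, with $\cM=H^2$, and let $Y,Z$ be any multipliers representing $T$. Put $x=1\oplus0$ and $y_n=0\oplus V\chi^n$. Then
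\[
\langle Yx,ZU^{-n}y_n\rangle=\langle YU^nx,Zy_n\rangle=\langle TU^nx,y_n\rangle=1,\quad n\ge0.
\]
The vectors $z_N=N^{-1}\sum_{n=0}^{N-1}U^{-n}y_n$ tend to zero, while $\|Zz_N\|\le\|Z|\cH\|$ and $\langle Yx,Zz_N\rangle=1$. A subsequence of $(Zz_N)$ therefore converges weakly to some $v\ne0$. The closure of the graph of $Z$ is weakly closed, so it contains $(0,v)$, and $Z$ is not closable.
\end{example}

\end{document}
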